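# THE HEEGAARD SPLITTINGS OF TORUS BUNDLES AND SEMI-BUNDLES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We classify up to isotopy all Heegaard splittings of all closed Sol 3-manifolds, orientable or not, and of all orientable torus bundles and semi-bundles. Each of these manifolds has exactly one Heegaard surface of each genus $g\ge 3$ and at most two of genus two. The number of genus two is given by intersection numbers of slopes.

We also decide when an isotopy exchanges the two sides of a surface. In genus $g\ge 3$ there is always such an isotopy, except when $g=3$ and the manifold is a semi-bundle whose two distinguished slopes are at distance at least three in the Farey graph.

## 1. INTRODUCTION

There are few 3-manifolds for which all Heegaard splittings can be listed. Cooper and Scharlemann [CS] listed the irreducible splittings of the orientable torus bundles with Anosov monodromy: there is just one, unless the trace is $\pm3$, when there are two. These bundles are only some of the closed manifolds with Sol geometry. The others are the non-orientable Anosov bundles and certain unions of two twisted $I$-bundles over the Klein bottle. Here we treat all of them. We include the reducible splittings, we keep track of the two sides, and for orientable manifolds we drop the Anosov hypothesis.

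Let $T=\mathbb R^2/\mathbb Z^2$. A *slope* is a primitive vector of $\mathbb Z^2$, up to sign. Put $\Delta(c,c')=|\det(c,c')|$, and call $c,c'$ *dual* if $\Delta(c,c')=1$. The *bundle* with monodromy $L\in GL(2,\mathbb Z)$ is
$$T\times[0,1]\,/\,(x,0)\sim(Lx,1).$$
A *glide reflection* of $T$ has the form $\xi h+\zeta m\mapsto(\xi+\frac12)h-\zeta m$, for some origin and some basis $h,m$ of $\mathbb Z^2$. Two glide reflections $\rho_1,\rho_2$, with bases $h_1,m_1$ and $h_2,m_2$, define the *semi-bundle*
$$T\times[0,1]\,/\,(x,0)\sim(\rho_1x,0),\ \ (x,1)\sim(\rho_2x,1).$$
Semi-bundles are orientable.

For us a Heegaard splitting is an *ordered* pair $(A,B)$ of handlebodies. Its surface is *flippable* if $(A,B)$ is isotopic to $(B,A)$.

**Theorem 1.1.** *Let $M$ be a semi-bundle, an orientable bundle, or a non-orientable bundle with $\operatorname{trace}L\neq0$. Count Heegaard surfaces up to isotopy.*

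1. *For each $g\ge3$, $M$ has exactly one Heegaard surface of genus $g$.*
2. *This surface is flippable, except precisely when $g=3$ and $M$ is a semi-bundle in which no slope is dual to both $h_1$ and $h_2$.*
3. *A bundle has a genus two surface if and only if some slope $c$ is dual to $Lc$. It then has two if $\det L=1$ and $\operatorname{trace}L=\pm3$, and one otherwise. All are flippable.*
4. *A semi-bundle has a genus two surface if and only if $h_1$ is dual to $h_2$. In that case let $k$ be the number of the integers $\Delta(h_1,m_2),\Delta(m_1,h_2)$ that exceed $1$. There is one flippable surface if $k=0$, one non-flippable surface if $k=1$, and there are two non-flippable surfaces if $k=2$.*

Every closed Sol manifold is covered. Indeed such a manifold is fibered by tori over a circle or over an interval with reflecting ends [Sco]. In the second case the two free involutions of $T$ have Anosov product, so neither has linear part $\pm I$, and both are glide reflections. The theorem also covers the six orientable flat manifolds and the Haken Nil manifolds, and shows that these have at most one Heegaard surface of each genus. We do not treat the non-orientable flat manifolds or the non-Haken Nil manifolds.

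Several cases were known. Besides [CS], and the earlier work of Takahashi–Ochiai and Sakuma on genus two bundles described there, Boileau and Otal [BO] settled the 3-torus. Morimoto [Mo] listed the genus two surfaces in unions of two Seifert spaces over the disk with two exceptional fibers, and Jang [Ja] distinguished such surfaces by commutator invariants. Thus the count of unordered surfaces in (4) overlaps their work. There are structure theorems for splittings of Seifert manifolds ([MS], [P]; see [BD] for isotopies in circle bundles) and of totally orientable graph manifolds [S2]. The last of these explicitly leaves classification open. The main new assertions are (1) and (2) for semi-bundles and the classification for non-orientable bundles.

Our treatment of strongly irreducible splittings follows [CS] in using the sweep-outs of [RS], together with an Euler characteristic count like that of Bachman and Schleimer [BS]. The two local pictures that result also appear in [S2]. The invariant in Section 6 is an elementary version of one due to Lustig and Moriah [LM].

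## 2. BACKGROUND ON HEEGAARD SPLITTINGS

From now on $M$ is as in Theorem 1.1. It is irreducible and aspherical, and $\pi_1M$ is virtually solvable and not cyclic. In particular every splitting has genus at least two.

Write $S=\partial A=\partial B$, and write $\eta$ for a regular neighborhood. A *meridian* of $A$ is an essential curve of $S$ bounding a disk in $A$. A splitting is *reducible* if $A$ and $B$ share a meridian, *weakly reducible* if they have disjoint meridians, and *strongly irreducible* if it is not weakly reducible. It is a stabilization exactly when $A$ and $B$ have meridians crossing once. Stabilization is well defined up to isotopy, and a reducible splitting of $M$ is stabilized [Sch, §3.1 and Theorem 3.8]. We often specify a splitting by a spine of $A$. Edge slides and collapses do not change the isotopy class of a regular neighborhood.

We need two further results. The first is due to Casson and Gordon [CG]. See also [S1, Proposition 2.8], and see [Sch, Theorem 3.11 and the discussion after it] for an account that does not assume orientability.

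**Theorem 2.1.** *Suppose $(A,B)$ is irreducible and weakly reducible. Then a closed two-sided incompressible surface, with no sphere components, divides $M$ into submanifolds $W_A,W_B$, possibly disconnected, with the following property. There are systems of proper arcs $\tau_A\subset W_A$, $\tau_B\subset W_B$, with disjoint ends and with exteriors that are unions of handlebodies, such that*
$$A=(W_A-\eta(\tau_A))\cup\eta(\tau_B).$$

Isotopies and slides of $\tau_A$ in $W_A$, or of $\tau_B$ in $W_B$, change this splitting only by an isotopy.

Let $N$ be the orientable twisted $I$-bundle over the Klein bottle.

**Theorem 2.2** ([BO], [ST] for $T\times I$; [He, Corollary 1.6] for $N$). *Let $\tau$ be a system of proper arcs in $T\times I$ or $N$ whose exterior is a handlebody. After isotopy and slides, $\tau$ consists of one $I$-fiber and a possibly empty collection of trivial arcs.*

## 3. THE BASIC EXAMPLES

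Fix a *description* of $M$, that is, an identification with a bundle or semi-bundle. The *levels* are the images of the tori $T\times\{s\}$. An arc is *monotone* if it is transverse to the levels.

In a semi-bundle the middle level cuts $M$ into two copies $N_1,N_2$ of $N$, and the end levels are Klein bottles $K_1,K_2$. The two axes of $\rho_i$ have slope $h_i$ and project to one-sided circles $u_i,v_i\subset K_i$. We call these the *cores*. The $I$-bundle over a core is a Möbius band whose boundary has slope $h_i$.

Recall that closed two-sided incompressible surfaces in $T\times I$ and $N$ are boundary-parallel, and that essential annuli in them are isotopic to $I$-bundles over curves. In $N_i$ there are two essential annuli. One has boundary slope $m_i$ and does not separate. The other has boundary slope $h_i$ and cuts $N_i$ into neighborhoods of the two cores.

A slope $c$ is *invariant* if $Lc=\pm c$, or, for a semi-bundle, if $c\in\{h_1,m_1\}\cap\{h_2,m_2\}$. Our non-orientable manifolds have no invariant slope. The geodesics of an invariant slope in all the levels form a Seifert fibration of $M$. Its base $O$ is:

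- a torus or Klein bottle, if $M$ is a bundle or $c=m_1=m_2$;
- $S^2(2,2,2,2)$, if $c=h_1=h_2$;
- $\mathbb{RP}^2(2,2)$, if $c=h_1=m_2$ or $c=m_1=h_2$.

**Genus two.** Let $c_0,c_1\subset T$ be geodesics of dual slopes, and join $c_0\times\{0\}$ to $c_1\times\{1\}$ by a monotone arc. Such arcs are the graphs of paths in $T$ from $c_0$ to $c_1$. Since $c_0,c_1$ generate $\pi_1T$, any two of these paths are homotopic with ends on the curves. So the resulting graph is unique up to slides.

Choose angular coordinates with $c_0=\{\alpha=0\}$ and $c_1=\{\beta=0\}$. A regular neighborhood of the graph is
$$\{(\alpha,\beta,s):(1-s)\cos\alpha+s\cos\beta\ge0\},$$
and the closure of its complement is its translate by $(\pi,\pi)$.

In a bundle with $c$ dual to $Lc$, take $c_0=c$ and $c_1=Lc$. The set above descends to one side $A(c)$ of a genus two splitting. The other side is built in the same way from a parallel curve, so the surface is flippable.

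In a semi-bundle with $h_1$ dual to $h_2$, take $c_0,c_1$ to be axes of $\rho_1,\rho_2$. This gives a genus two splitting with sides $A(u_1,u_2)$ and $A(v_1,v_2)$. The first has as spine the cores $u_1,u_2$ joined by a monotone arc. There are four such ordered splittings, one for each choice of cores.

We call all these splittings the *models*.

**Genus three.** Take finitely many level tori whose complementary regions can be assigned alternately to $W_A$ and $W_B$. Choose one $I$-fiber in each region, with disjoint ends, and form $A$ as in Theorem 2.1. Call the resulting splitting *layered*. Up to isotopy it depends only on the number of tori and the assignment.

It is *standard* if there are two tori in a bundle, or one in a semi-bundle. Standard splittings have genus three. A bundle has only one, since pushing halfway around the circle exchanges the two assignments. In a semi-bundle let $X_1$ be the standard splitting with $W_A=N_1$, and let $X_2$ be the one with $W_A=N_2$. These are the same surface with its sides exchanged.

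**Lemma 3.1.** *A layered splitting that is not standard is stabilized.*

**Proof:** We adapt an argument from [CS, §3]. There are two regions sharing exactly one torus, at least one of which is a product. In the other region choose a vertical annulus if it is a product, and the Möbius band over a core if it is not. This surface meets the common torus in one curve. In the product region choose a vertical annulus of a dual slope. We may take the two $I$-fibers in these surfaces, away from the crossing point. Cutting the surfaces along the fibers gives disks on opposite sides of $S$ whose boundaries cross once. □

**Lemma 3.2.** *The standard splittings have the following spines.*

1. *In a bundle: $c\cup c'\cup\lambda$, where $c,c'\subset T\times\{0\}$ are any dual geodesics through $0$, and $\lambda=\{0\}\times[0,1]$.*
2. *For $X_i$: $u_1\cup\gamma\cup u_2\cup c$. Here $u_1,u_2$ are any choice of cores, $\gamma$ is any monotone arc joining them, and $c$ is a geodesic in a level torus, meeting $\gamma$, of any slope dual to $h_i$.*

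**Proof:** Part (1) holds because a punctured torus collapses to $c\cup c'$.

For (2), take $i=1$. After translating the levels we may assume $\gamma=\{z\}\times[0,1]$. Let $Y_j\subset N_j$ be the Möbius band over $u_j$. Take $\tau_B$ to be the fiber of $Y_2$ through $(z,\frac12)$. Sliding its other end along $\partial Y_2$ to this point converts it to $(\gamma\cap N_2)\cup u_2$.

The rest of $A$ is an $I$-bundle over a punctured Klein bottle. It collapses to the $I$-bundle over $u_1\cup m$, where $m$ is the two-sided geodesic of slope $m_1$ through $z$. The annulus over $m$ collapses from one boundary circle, leaving $Y_1\cup c$ with $c\subset\partial N_1$ of slope $m_1$. Sliding an end of $c$ around $\partial Y_1$ adds a multiple of $h_1$ to its slope, and so produces every slope dual to $h_1$. Finally $Y_1$ collapses to $u_1\cup(\gamma\cap N_1)$. □

**Proposition 3.3.**

1. *The stabilization of any model is isotopic to each standard splitting.*
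2. *If some slope is dual to both $h_1$ and $h_2$, then $X_1$ and $X_2$ are isotopic.*
3. *The stabilizations of $X_1$ and $X_2$ are always isotopic.*

**Proof:** (1) In a bundle, take $c'=Lc$ in Lemma 3.2. The annulus $Lc\times[0,1]$ runs from $c'$ to $c$ and contains $\lambda$. Cut along $\lambda$, it is a disk in $B$ running once over $c'$. Deleting $c'$ therefore destabilizes the splitting, and leaves $A(c)$.

For $X_1$, take $c=\partial Y_2$, which has slope $h_2$. Cutting $Y_2$ along $u_2\cup\gamma$ gives a disk running once over $c$, and deleting $c$ leaves $A(u_1,u_2)$. The case of $X_2$ is symmetric.

(2) Use the common dual slope in Lemma 3.2.

(3) Take $\gamma$ straight. To $u_1\cup\gamma\cup u_2$ add a geodesic $c_1$ dual to $h_1$ in level $\frac13$ and a geodesic $c_2$ dual to $h_2$ in level $\frac23$. Without $c_2$ this is a spine for $X_1$. Its neighborhood can be expanded, away from $c_2$, to contain the Möbius band over $u_1$ up to level $\frac13$. Since $c_1$ crosses the boundary of that band once, it can then be expanded to contain all of level $\frac13$ except a small disk, which we choose off the projection of $c_2$.

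The vertical annulus from $c_2$ down to level $\frac13$, cut along $\gamma$, is now a disk running once over $c_2$. So the whole graph defines a stabilization of $X_1$. By symmetry it defines a stabilization of $X_2$. □

## 4. WEAKLY REDUCIBLE SPLITTINGS

**Proposition 4.1.** *An irreducible, weakly reducible splitting is standard, either for the given description or for another one. In the second case the two descriptions have invariant slopes that define the same Seifert fibration.*

**Proof:** Let $F$ be a component of the surface in Theorem 2.1. Since $\pi_1M$ is virtually solvable, $\chi(F)=0$. Isotope $F$ to meet a level torus minimally. If the two are disjoint, $F$ is parallel to that level.

Otherwise the level cuts $F$ into essential annuli. The slope of intersection is then invariant, and $F$ is isotopic to a union of fibers of the associated Seifert fibration. It lies over an essential two-sided curve in $O$. This curve cuts $O$ into an annulus, or into two pieces each of which is a Möbius band or a disk with two cone points of order two. So $F$ cuts $M$ into $T\times I$ or into two copies of $N$. It is therefore a level of a second description, in which the same Seifert fibers have an invariant slope.

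In either case the remaining components of the surface are parallel to $F$. Apply Theorem 2.2 in each complementary region. There are no trivial arcs, because the splitting is not stabilized. So the splitting is layered, and by Lemma 3.1 it is standard. □

A genus two splitting of $M$ cannot be stabilized, so it is irreducible. By Proposition 4.1 it is strongly irreducible.

## 5. STRONGLY IRREDUCIBLE SPLITTINGS

**Theorem 5.1.** *For any description of $M$, every strongly irreducible splitting is isotopic to a model.*

**Proof:** We begin with two observations. Suppose a level torus is transverse to $S$. A curve of intersection that is inessential in $S$ is inessential in the torus. In the other direction, an innermost disk argument gives:

$(*)$ If some curve of intersection is inessential in the torus and essential in $S$, then some curve of intersection is a meridian.

Next, suppose $S$ is cut into pieces along curves in regular levels. Give a piece *weight* zero if it lies in a disk of $S$. Otherwise, adjoin the disks in $S$ bounded by its inessential boundary curves, and let the weight be the Euler characteristic of the result. The weights add up to $\chi(S)$.

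Where $S$ is in general position with respect to the levels, we may take the pieces to be disks, annuli and pairs of pants containing one saddle. Near $K_i$ they are annuli. Three essential curves in a torus cannot bound a pair of pants, so each pair of pants has a boundary curve inessential in its level. With $(*)$ this gives:

$(**)$ If none of the cutting curves is a meridian, all these pieces have non-negative weight.

**Step 1: A level that carries meridians of both sides.** Choose a sweep-out $(A_t,B_t)$, $0\le t\le1$, with surfaces $S_t$, in which $A_0$ and $B_1$ are thin neighborhoods of spines. By Cerf theory (see [RS]) we may assume that each $S_t$ has at most two tangencies with each level torus and at most one with each $K_i$. We may also assume that each tangency is a center, a saddle or a birth-death point.

Let $I_A$ be the set of $t$ for which there is a level $F$ such that every neighborhood of $F\cap S_t$ in $S_t$ contains a meridian of $A_t$. Define $I_B$ similarly. These sets are closed, by compactness of the set of levels.

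Some level torus meets $A_0$ in disks. At least one disk is essential, since otherwise the torus could be pushed into a handlebody. Thus $0\in I_A$, and similarly $1\in I_B$. Moreover every $t$ lies in $I_A\cup I_B$. Indeed $\chi(S)<0$, so by $(**)$ every small generic perturbation of $S_t$ has a level curve that is a meridian, and we can pass to a limit.

Hence there is $t\in I_A\cap I_B$. Put $S=S_t$. The two levels given by the definitions coincide, since otherwise $A$ and $B$ would have disjoint meridians. Call this level $F$, and put $G=F\cap S$.

**Step 2: The surface away from $F$.** Let $U$ be a neighborhood of $F$, made up of levels, so thin that $R=S\cap U$ is a regular neighborhood of $G$. Put $S$ in general position outside $U$. Since $R$ contains meridians of both sides, no curve outside the interior of $R$ is a meridian. By $(**)$, $\chi(S)$ is at least the total weight of the components of $R$. That total is at least minus the number of saddles in $G$, hence at least $-2$.

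But $\chi(S)\le-2$, so equality holds throughout. Therefore $F$ is a torus and $G$ contains two saddles. Furthermore, each boundary curve of a component of $R$ containing a saddle is essential in $S$, and so by $(*)$ is essential in $\partial U$. No such component can be a pair of pants. Thus both saddles lie in one component $E$ of $G$. The two meridians meet essentially, so they lie in the neighborhood of $E$.

The other components of $G$ are circles. Those inessential in $F$ are inessential in $S$, by $(*)$. Remove them by innermost disk isotopies. These fix a neighborhood of the remaining components, each of which contains a loop essential in $M$. After shrinking $U$, all curves of $\partial R$ are essential in $\partial U$.

Let $W$ be the closure of $M-U$. It is $T\times I$ or two copies of $N$. A compressing disk for $S\cap W$ would give a meridian disjoint from $R$, so $S\cap W$ is incompressible. It has no disk components, and $W$ is orientable with virtually abelian fundamental groups. Hence $S\cap W$ consists of annuli. Each component of $W$ contains an essential one, since otherwise a level could be isotoped into a handlebody.

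**Step 3: The faces of $G$.** Call the components of $F-G$ *faces*. Each lies in $A$ or in $B$, and their Euler characteristics add up to $2$. So at least two faces are disks.

At each saddle there are four corners, alternately in $A$ and $B$. Just above $F$ the two corners on one side are joined by a band, and just below $F$ the other two are. Since $\partial R$ has no inessential curves, a disk face must be met by a band both above and below. In particular it has a corner at each saddle. Two disk faces on the same side would thus be joined above $F$ by a single band, again giving an inessential curve.

So there is exactly one disk face $D_A$ in $A$ and one disk face $D_B$ in $B$. All other faces are essential annuli. One saddle contributes a band $\beta_+$ to $A$ above $F$, and the other contributes a band $\beta_-$ to $A$ below $F$. Let $\Omega$ be the union of the annular faces in $A$, and shrink the faces slightly. With $U=T\times[-1,1]$ we have, up to isotopy,
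$$A\cap U=(\Omega\cup D_A\cup\beta_-)\times[-1,0]\ \cup\ (\Omega\cup D_A\cup\beta_+)\times[0,1].$$

**Step 4: The case with no annular faces.** The complement of $D_A\cup\beta_+\cup\beta_-$ in $F$ is a disk. So $D_A\cup\beta_-$ and $D_A\cup\beta_+$ are annuli with dual core curves $c_-$ and $c_+$. The set $A\cap U$ is a neighborhood of $c_-\times\{-1\}$, $c_+\times\{1\}$ and a vertical arc joining them. Also $S\cap W$ consists of exactly two annuli.

In a bundle one of these annuli spans $W$, so both do. Then $A\cap W$ is a product joining $c_+$ to $c_-$, and $A$ is a model $A(c)$.

In a semi-bundle each component of $W$ contains one annulus. It is essential, and it separates because $S$ does. So $A$ meets that component in a neighborhood of a core, and again $A$ is a model.

**Step 5: The case with an annular face.** All curves of $\partial R$ have the slope $c$ of this face. Since each component of $W$ contains an essential annulus of $S$, the slope $c$ is invariant. Give $M$ the associated Seifert fibration.

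Some annular face has a corner. The complement of a model is a model, so we may exchange $A$ and $B$ if necessary, and we may reverse the direction of $U$. Thus we can assume that $\beta_-$ joins $\Omega$ to $D_A$.

Then $D_A\cup\beta_-$ is a finger attached to $\Omega$. Retract its product with $[-1,0]$ up to the middle level. This makes $A\cap U$ the union of
$$\Omega\times[-1,0]\ \cup\ (\Omega\cup D_A\cup\beta_+)\times[0,1]$$
with a 1-handle whose core $\kappa$ is the core of $\beta_-$, placed in a level just above $0$. Both horizontal sections of the displayed set consist of annuli of slope $c$. So that set, and likewise $A\cap W$, can be made a union of Seifert fibers.

We now have $A=V\cup\eta(\kappa)$, where $V$ is a union of fibers and $\kappa$ is a proper arc in a level annulus $Z$. The annulus $Z$ is a union of fibers and meets $V$ in $\partial Z$. The arc $\kappa$ spans $Z$, for otherwise the disk it cuts off would show that the splitting is stabilized.

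Now $V$ is obtained by cutting $A$ along a disk. The exterior $V'$ of $V\cup Z$ is obtained by cutting $B$ along the disk $Z-\eta(\kappa)$. So each of $V,V'$ consists of one or two fibered solid tori, and each of these projects to a disk with at most one cone point. The underlying surface of $O$ therefore has Euler characteristic $|V|+|V'|-1\ge1$, and $O$ has at most $|V|+|V'|$ cone points. The only possibility on our list is $O=\mathbb{RP}^2(2,2)$, with $V$ a neighborhood of one exceptional fiber. Say $c=h_1=m_2$ and that fiber is $u_1$.

The image of $Z$ gives a one-sided simple loop, based at the image of $u_1$, in the open Möbius band complementary to the other cone point. Such a loop is unique up to isotopy fixing the base point. The arc $\kappa$ is a lift of it, and any two lifts differ by sliding an end around a fiber in $\partial V$. So $A$ is determined up to isotopy by $u_1$. Finally, $u_2$ projects homeomorphically to a one-sided curve in $O$, so after one edge slide $A(u_1,u_2)$ has this same form. Hence $A$ is isotopic to $A(u_1,u_2)$. □

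## 6. ISOTOPY UNIQUENESS FOR GENUS AT LEAST THREE

**Proposition 6.1.** *Fix a description of $M$. Every splitting of genus $g\ge3$ is the $(g-3)$-fold stabilization of a standard splitting for that description.*

**Proof:** Destabilize until the splitting is irreducible. If it is strongly irreducible, use Theorem 5.1 and Proposition 3.3(1). Otherwise use Proposition 4.1. It remains to show that standard splittings are isotopic whenever their descriptions share a Seifert fibration.

If $M$ has a genus two splitting, that splitting is a model for every description. Its stabilization is then isotopic to every standard splitting. This disposes of $O=\mathbb{RP}^2(2,2)$, where $h_1$ and $h_2$ are dual.

Suppose $O$ is a torus or Klein bottle. In Lemma 3.2 take $c$ to be the invariant slope. For either kind of description, the spine is then one fiber together with a lift of a graph in $O$ whose complement is a disk. Any two such graphs in $O$ are related by isotopy and edge slides, and these moves lift to $M$. Two lifts of the same graph differ by sliding ends of edges around the fiber. So all these splittings are isotopic.

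Suppose $O=S^2(2,2,2,2)$. A punctured $K_1$ collapses to $u_1\cup v_1$ together with an arc joining them. By the proof of Lemma 3.2, $X_1$ therefore has a spine made of $u_1,v_1,u_2$ and two arcs lifting a tree in $O$. Any two trees that join the same three cone points and miss the fourth are related by isotopy and edge slides. As before, the splitting depends only on the omitted cone point.

But $u_2$ can be either core of $K_2$, so omitting either cone point of $N_2$ gives the same splitting. Any two cone points are those of $N_2$ in some description. So all four choices give the same splitting, and the same argument applies to $X_2$. □

This proves Theorem 1.1(1). With Proposition 3.3 it also proves all the flippability asserted in Theorem 1.1(2). For the exception we need an invariant.

**Lemma 6.2.** *Let $\epsilon:\pi_1M\to\{\pm1\}$ be a homomorphism, and let $\delta:\pi_1M\to(\mathbb Z/n)^g$ satisfy $\delta(ab)=\delta(a)+\epsilon(a)\delta(b)$. Given a genus $g$ splitting, let $a_1,\dots,a_g$ be the images in $\pi_1M$ of a basis of $\pi_1A$. Then $\det(\delta(a_1),\dots,\delta(a_g))$, up to sign, depends only on the isotopy class of $(A,B)$.*

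**Proof:** Any two bases are related by permutations, inversions and moves $a_i\mapsto a_ia_j$. These permute the columns, multiply a column by $\pm1$, or add $\pm$ one column to another. An isotopy or a change of base point conjugates all the $a_i$ by one element. This is again a change of basis, since $\pi_1A\to\pi_1M$ is onto. □

The fundamental group of a semi-bundle is generated by $\mathbb Z^2$ and the elements $x_1,x_2$ carried by a graph $u_1\cup\gamma\cup u_2$. The defining relations are
$$x_i^2=h_i,\qquad x_ih_ix_i^{-1}=h_i,\qquad x_im_ix_i^{-1}=m_i^{-1}.$$
Below, $e_1,\dots,e_g$ is the standard basis of $(\mathbb Z/n)^g$.

**Proposition 6.3.** *If $X_1$ and $X_2$ are isotopic, some slope is dual to both $h_1$ and $h_2$.*

**Proof:** We may assume $n=\Delta(h_1,h_2)\ne0$. The quotient $\mathbb Z^2/\langle h_1,h_2\rangle$ is cyclic of order $n$. Write $[v]\in\mathbb Z/n$ for the class of $v$, and set
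$$\epsilon(x_i)=-1,\quad\epsilon(v)=1,\quad\delta(x_i)=e_i,\quad\delta(v)=[v]e_3\qquad(v\in\mathbb Z^2).$$
This respects the relations, because $[h_i]=0$.

By Lemma 3.2, $X_i$ gives the generators $x_1,x_2,c_i$ with $c_i$ dual to $h_i$. Its invariant is $\pm[c_i]$. If the splittings are isotopic, then $c_1+ah_1=\pm c_2+bh_2$ for some integers $a,b$. This vector is dual to both $h_1$ and $h_2$. □

Theorem 1.1(2) follows. For an example of the exception, take $h_1=(1,0)$, $m_1=(0,1)$, $h_2=(2,5)$, $m_2=(1,2)$. A slope dual to $h_1$ has the form $(j,1)$, and $|5j-2|$ is never $1$.

## 7. WHEN THE GENUS IS TWO

By Section 4 and Theorem 5.1, every genus two splitting is isotopic to a model. This proves the existence criteria in parts (3) and (4) of Theorem 1.1. It remains to decide which models are isotopic.

**Proof of Theorem 1.1(3):** A vector $c$ is dual to $Lc$ exactly when it generates $\mathbb Z^2$ as a $\mathbb Z[L]$-module. If there is one such vector, the others are its multiples by units of $\mathbb Z[L]$. Pushing $c$ around the circle shows that $A(c)$ and $A(Lc)$ are isotopic. So the number of splittings is at most the index of $\pm\langle L\rangle$ in the unit group.

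Put $r=|\operatorname{trace}L|$. If $\det L=1$ and $r\le2$, the ring is $\mathbb Z[i]$, $\mathbb Z[e^{2\pi i/3}]$ or $\mathbb Z[\nu]/(\nu^2)$ with $L=\pm(1+\nu)$. In each case the index is one.

Otherwise the ring is the real quadratic order $\mathbb Z[\omega]$, where $\omega=(r+\sqrt D)/2$ corresponds to $\pm L$ and $D=r^2-4\det L$. Let $u=(a+b\sqrt D)/2>1$ be its fundamental unit, so that $a,b>0$. Since $\omega\in\mathbb Z[u]$, we have $b=1$. Hence $a^2=D\pm4$ and $a\le r$. Either $a=r$ and $u=\omega$, or $\det L=1$ and $a^2=r^2-8$. The latter forces $r=3$ and $u^2=\omega$. So the index is two when $\det L=1$ and $r=3$, and one otherwise.

When the index is two, the two models are distinct, as was shown in [CS]. Here is a short proof. By Nielsen's theorem, the commutator of a basis of $\pi_1A$ is well defined up to conjugacy and inversion. For $A(c)$ its image in $\pi_1M$ is $\pm L^j(L-I)c$, and this determines $c$ up to $\pm\langle L\rangle$. Flippability was shown in Section 3. □

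**Lemma 7.1.** *Suppose $h_1$ is dual to $h_2$. If $\Delta(m_1,h_2)\le1$, then $A(u_1,u_2)$ is isotopic to $A(v_1,u_2)$. If $\Delta(m_1,h_2)\ge2$, no model containing $u_1$ is isotopic to a model containing $v_1$. The same holds with the indices exchanged.*

**Proof:** Choose signs so that $m_1=h_2-ph_1$. Then $|p|=\Delta(m_1,h_2)$.

Suppose $|p|\le1$. Fiber $N_1$ over the disk, with regular fiber $h_1$ and exceptional fibers $u_1,v_1$. Away from the exceptional fibers choose a section $Q$, a pair of pants, whose outer boundary has slope $h_2$. Let $(2,b),(2,b')$ be the resulting Seifert invariants. Since $m_1$ is torsion in $H_1(N_1)$, we have $|b+b'|=2|p|\le2$. Changing the section replaces $(b,b')$ by $(b+2j,b'-2j)$, so we may arrange that $b,b'\in\{\pm1\}$. The inner boundary curves of $Q$ are then longitudes of $u_1$ and $v_1$.

Attach $Q$ along its outer boundary to the Möbius band $Y_2$ over $u_2$. The surface $Q$ collapses to the union of its outer boundary, either one of its inner boundaries, and a monotone arc. So $\eta(Q\cup Y_2)$ is isotopic both to $A(u_1,u_2)$ and to $A(v_1,u_2)$.

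Now suppose $|p|\ge2$. Apply Lemma 6.2 with $n=4|p|$, with $\epsilon$ trivial on $\mathbb Z^2$, and with
$$\epsilon(x_1)=1,\quad\epsilon(x_2)=-1,\quad\delta(x_i)=e_i,\quad\delta(h_1)=2e_1,\quad\delta(h_2)=0.$$
The relations hold because $\delta(m_1)=-2pe_1$ is its own negative.

Each model gives generators $m_1^jx_1$ and $m_2^lx_2$, where $j$ is even if the model contains $u_1$ and odd if it contains $v_1$. Since $\delta(m_2)$ is a multiple of $e_1$, the determinant is $1-2pj$. Modulo $4|p|$ this is $1$ for even $j$ and $1+2p$ for odd $j$. As $|p|\ge2$, we have $1+2p\not\equiv\pm1$. □

**Proof of Theorem 1.1(4):** By Lemma 7.1 the four models fall into exactly $2^k$ isotopy classes of ordered splittings. Exchanging the sides changes both cores. It therefore fixes the single class when $k=0$, and fixes no class when $k\ge1$. This gives the stated numbers of surfaces. □
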